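\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\resq}{\overline{\mathcal U}_q(sl_2)}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\Uh}{\widehat{\mathcal U}}
\newcommand{\UU}{\mathbb U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\hs}{\mathfrak h^*}
\newcommand{\dd}{\mathsf d}
\newcommand{\Zt}{Z^{\mathrm t}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}

\title[Logarithmic link invariants]{Logarithmic link invariants and colored Alexander invariants in arbitrary rank}
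\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murakami and Nagatomo expressed the universal $\resq$ invariant of a knot by derivatives of the colored Alexander invariant. We extend their formula to all simple Lie algebras and to links. For $sl_2$, the logarithmic invariants of the links with a given linking matrix are all determined by the colored Alexander invariant if and only if the linking graph is connected. In higher rank the link formula holds for colors in an explicit subalgebra of the center, which in type $A$ has at least the conjectured dimension of the whole center.
\end{abstract}

\maketitle

\section{Introduction}
Let $q=\exp(\pi\sqrt{-1}/p)$. The universal invariant $z_K$ of a framed knot $K$ lies in the center $Z$ of the restricted quantum group $\resq$, which has dimension $3p-1$. Murakami and Nagatomo \cite{MN} expressed its coordinates by values and first derivatives of the colored Alexander invariant \cite{ADO}, \cite{M1} at integers. They left the case of links open. In this paper we treat links, and we replace $sl_2$ by any simple Lie algebra $\mathfrak g$.

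Let $L=L_0\cup\dots\cup L_n$ be a framed link with linking matrix $B$. If $L_0$ is cut open, every other component can be colored by a symmetric linear function on the restricted quantum group, or equivalently by a central element. This gives elements $z_L(c_1,\dots,c_n)\in Z$, whose coordinates we call the logarithmic invariants of $L$. For $sl_2$ there are $(3p-1)^{n+1}$ of them, and traces of modules account for only $2p$ of the $3p-1$ independent colors. The \emph{linking graph} has vertices $0,\dots,n$ and an edge $ij$ whenever $B_{ij}\ne0$. Let $N$ be the number of positive roots of $\mathfrak g$. We prove the following.
\begin{enumerate}
\item For every $\mathfrak g$, the element $z_K$ is given explicitly by derivatives of order at most $N$ of the colored Alexander invariant. The order $N$ is sharp as soon as a regular integral weight exists (Theorem \ref{t:knots}).
\item For $sl_2$, all logarithmic invariants of a link with connected linking graph are given explicitly by derivatives of its colored Alexander invariant. For every $B$ with disconnected graph, the colored Alexander invariant does not determine them (Theorem \ref{t:sl2}).
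\item For every $\mathfrak g$, the link formula holds for colors in a subalgebra $\Zt\subset Z$. An arbitrary link reduces to $N+1$ links with connected linking graph (Theorems \ref{t:main} and \ref{t:links}).
\item For the small quantum group of $sl_m$, the dimension of $\Zt$ is at least the dimension conjectured for $Z$ in \cite{LQ} (Theorem \ref{t:typeA}). At prime orders greater than $m+1$, this covers all colors for $sl_3$ and $sl_4$.
\end{enumerate}
In the remaining cases we do not decide whether the link formula extends to colors outside $\Zt$.

Murakami \cite{M2} gave a second formula for $sl_2$ and knots, in terms of colored Jones invariants. The closest earlier result on links is due to Creutzig, Milas and Rupert \cite{CMR}. They extend the formula of \cite{MN} to $sl_2$ tangles whose closed components are colored by fixed modules. Mori \cite{Mo} recovers Reshetikhin--Turaev invariants from colored Alexander invariants for a class of links. Central elements were used as colors for $\resq$ by Beliakova, Blanchet and Geer \cite{BBG}. The color $1$ is the surgery color of Hennings type invariants, and these are compared with the invariants of \cite{CGP} in \cite{DGP}, \cite{GHP}.

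As in \cite{MN}, we move the weights on $L_i$ away from the lattice by a small vector $x_i$. For a link this destroys the periodicity in the weights, which is needed to close $L_i$. We restore it by lifting the color of $L_i$ to a central element which is only quasi-periodic. This leads to equation \eqref{e:flat} below, a generalization of the condition $\sum_jB_{ij}x_j=0$ on cohomology classes in \cite{CGP}; compare the role of flat connections in \cite{CDGG}. The description of central elements by their eigenvalues on deformed Verma modules, and the reduction to root hyperplanes, follow \cite{AJS} and \cite{BBSV}. The algebra $\Zt$ is modelled on the central elements which \cite{BBSV} obtain from the cohomology of affine flag varieties.

Section 2 describes the restricted quantum groups and their centers, and Section 3 defines the invariants. Section 4 introduces $\Zt$. The relation to the colored Alexander invariant is proved in Section 5, and Section 6 treats type $A$.

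\section{Restricted quantum groups}
\subsection{Definition}
Let $\mathfrak g$ be a complex simple Lie algebra with positive roots $\Phi^+$, simple roots $\alpha_i$, Weyl group $W$, Weyl vector $\rho$, and root and weight lattices $Q\subset P\subset\hs$. Short roots satisfy $(\alpha,\alpha)=2$. Fix an integer $\ell\geq3$ and put $q^a=\exp(2\pi\sqrt{-1}\,a/\ell)$ and $\{a\}=q^a-q^{-a}$. We assume that the order $p$ of $q^2$ exceeds $(\alpha,\alpha)/2$ for every root $\alpha$. Let $p_\alpha$ be the order of $q^{(\alpha,\alpha)}$, and put
$$
N=|\Phi^+|,\qquad \kappa=\sum_{\alpha\in\Phi^+}(p_\alpha-1)\alpha,\qquad \Pi(x)=\prod_{\alpha\in\Phi^+}(x,\alpha).
$$

The semi-restricted quantum group $\Uh=U^-\otimes\CC[Q]\otimes U^+$ has the usual generators $E_i$, $F_i$, $K_\beta$ $(\beta\in Q)$, with
$$
\Delta(E_i)=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_{-\alpha_i}\otimes F_i .
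$$
Here $U^\pm$ are the two halves of the small quantum group. They are Nichols algebras, and we use the following standard facts \cite{Lu}, \cite{HS}. The map $E_i\mapsto F_i$ is an algebra isomorphism $U^+\to U^-$, and
\begin{equation}\label{e:char}
\sum_\beta\dim U^+_\beta\,e^\beta=\prod_{\alpha\in\Phi^+}\bigl(1+e^\alpha+\dots+e^{(p_\alpha-1)\alpha}\bigr).
\end{equation}
Multiplication $U^+_\beta\times U^+_{\kappa-\beta}\to U^+_\kappa\cong\CC$ is a perfect pairing. We fix nonzero $E_\tp\in U^+_\kappa$ and $F_\tp\in U^-_{-\kappa}$.

Choose a lattice $X$ with $Q\subset X\subset P$, and a sublattice $\Lambda\subset X$ of finite index such that
\begin{equation}\label{e:lattice}
q^{(\nu,\beta)}=q^{2(\nu,\lambda)}=q^{(\nu,\nu)}=1\qquad(\nu\in\Lambda,\ \beta\in Q,\ \lambda\in X).
\end{equation}
The \emph{restricted quantum group} is the finite dimensional Hopf algebra
$$
\Ub=U^-\otimes\Fun(X/\Lambda)\otimes U^+ .
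$$
Here $K_\beta$ is the function $q^{(\beta,\cdot)}$, and a function $f$ satisfies $E_if=f(\cdot-\alpha_i)E_i$, $F_if=f(\cdot+\alpha_i)F_i$ and $\Delta(f)(\mu,\mu')=f(\mu+\mu')$. Let $Z$ be the center of $\Ub$.

For $\mathfrak g=sl_2$, $\ell=2p$ and $(X,\Lambda)=(P,2pP)$ we get the algebra $\resq$ of \cite{MN}. For $\ell$ odd and prime to $\det((\alpha_i,\alpha_j))$, and $(X,\Lambda)=(Q,\ell Q)$, we get the usual small quantum group.

\subsection{Highest weight modules}
A \emph{weight module} is a finite dimensional $\Uh$-module $M=\bigoplus_{\mu\in\hs}M[\mu]$ on which $E_i$ and $F_i$ have degrees $\alpha_i$ and $-\alpha_i$, and $K_\beta$ acts on $M[\mu]$ by $q^{(\beta,\mu)}$. Let $V_\lambda=U^-v_\lambda$ be the Verma module of highest weight $\lambda$. Define $\dd$ by $E_\tp F_\tp v_\lambda=\dd(\lambda)^{-1}v_\lambda$. The Shapovalov determinant formula \cite{HY}, in degree $\kappa$, says that up to a nonzero constant
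\begin{equation}\label{e:d}
\dd(\lambda)^{-1}=\prod_{\alpha\in\Phi^+}\ \prod_{j=1}^{p_\alpha-1}\bigl\{(\lambda+\rho-j\alpha/2,\alpha)\bigr\}.
\end{equation}
Thus $\dd$ is $\Lambda$-periodic. For $\lambda\in X$, the function $\Pi(x)\,\dd(\lambda+x)$ is holomorphic on a ball around $x=0$ which does not depend on $\lambda$. From now on $x$ denotes a small element of $\hs$. We call it \emph{regular} if $\Pi(x)\ne0$.

Every nonzero submodule of $V_\lambda$ contains $F_\tp v_\lambda$. Hence $V_{\lambda+x}$ is simple for $\lambda\in X$ and regular $x$.

\subsection{$R$-matrix}
Weight modules are braided by $R=q^{H\otimes H}\Theta$ \cite{GP1}, \cite{Ru}. Here $q^{H\otimes H}$ acts on $M[\mu]\otimes M'[\mu']$ by $q^{(\mu,\mu')}$, and $\Theta\in1+\bigoplus_{\beta\neq0}U^+_\beta\otimes U^-_{-\beta}$. Since $(\kappa,\alpha_i)=(p_{\alpha_i}-1)(\alpha_i,\alpha_i)$, the element $g=K_{-\kappa}$ is a pivot, and $\tr(g\,|\,V_\lambda)=0$ by \eqref{e:char}. The right and left twists act on $V_\lambda$ by the same scalar
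$$
\vartheta(\lambda)=q^{(\lambda,\lambda-\kappa)},
$$
as one sees on the highest and the lowest vector. By the density argument of \cite{GP2} (or by Lemma \ref{l:generic} (1) below and analytic continuation) the two twists agree, so the category is ribbon.

\subsection{Symmetric linear functions}
Put $U_x=U^-\otimes\Fun(X+x)\otimes U^+$. This algebra acts on the weight modules with weights in $X+x$, and $\Ub\subset U_0$. Let $1_\mu$ be the characteristic function of $\mu\in X+x$.

Choose homogeneous bases $F^I$ of $U^-$ and $E^J$ of $U^+$ which contain $1$ and the top elements. Let $\check F^I$ and $\check E^J$ be the dual bases: the coefficient of $F_\tp$ in $\check F^IF^{I'}$ is $\delta_{II'}$, and that of $E_\tp$ in $E^{J'}\check E^J$ is $\delta_{JJ'}$. Write $a\in U_x$ as $\sum F^Ia_{IJ}E^J$, and call the functions $a_{IJ}$ its \emph{coefficients}. Let $\tau(a)$ be the coefficient belonging to $F_\tp$ and $E_\tp$. Then
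\begin{equation}\label{e:coeff}
a_{IJ}=\tau(\check F^Ia\check E^J).
\end{equation}
For $a\in\Ub$ put $t(a)=\sum_{\mu\in X/\Lambda}\tau(a)(\mu)$. For $a\in U_x$ with finitely supported coefficients put $t_x(a)=\sum_{\mu\in X+x}\tau(a)(\mu)$. These are symmetrized integrals. The next two lemmas are versions of known facts about them \cite{BBGa}, \cite{GHP}, which we prove in the form we need.

\begin{lemma}
The linear functions $t$ and $t_x$ are symmetric. The map $c\mapsto t(c\,\cdot)$ identifies $Z$ with the space of symmetric linear functions on $\Ub$.
\end{lemma}
\begin{proof}
We first show that $E_i$ commutes with $U^+_{\kappa-\alpha_i}$. Let $\partial_i$ be the skew derivation of $U^+$ with $\partial_i(E_j)=\delta_{ij}$ and $\partial_i(ab)=\partial_i(a)b+q^{(\alpha_i,\deg a)}a\,\partial_i(b)$. As in every Nichols algebra of diagonal type, $U^+=\bigoplus_{k<p_{\alpha_i}}(\ker\partial_i)E_i^k$ \cite{HS}. The top element $Y$ of $\ker\partial_i$ has degree $\kappa-(p_{\alpha_i}-1)\alpha_i$, which is orthogonal to $\alpha_i$. So $E_iY-YE_i$ lies in $\ker\partial_i$, and it vanishes because its degree is too large. The line $U^+_{\kappa-\alpha_i}$ is spanned by $YE_i^{p_{\alpha_i}-2}$, which proves the claim.

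The commutator $[E_i,F^I]$ does not involve $F_\tp$. Together with the claim, this shows that $\tau(E_ia)$ is a translate of $\tau(aE_i)$. The same holds for $F_i$, and $\tau(fa)=\tau(af)$ for a function $f$. Hence $t$ and $t_x$ are symmetric. By \eqref{e:coeff} the form $t(ab)$ is nondegenerate, which gives the last assertion.
\end{proof}

Below, $\beta$ runs over the degrees of $U^+$, and $\tr(a\,|\,M[\mu])$ is the trace of the diagonal block of $a$ on $M[\mu]$.

\begin{lemma}\label{l:generic}
Let $x$ be regular.
\begin{enumerate}
\item $U_x$ acts faithfully on $\bigoplus_{\lambda\in X+x}V_\lambda$. For every function $f$ on $X+x$, some element of $U_x$ acts on each $V_\lambda$ by $f(\lambda)$.
\item For $a\in U_x$ and $\mu\in X+x$,
$$
\tau(a)(\mu)=\sum_\beta\dd(\mu-\beta)\,\tr\bigl(a\,|\,V_{\mu-\beta}[\mu-\kappa]\bigr).
$$
\item If the coefficients of $a\in U_x$ are $\Lambda$-periodic, then
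$$
\sum_{\mu\in X/\Lambda}\tau(a)(\mu+x)=\sum_{\lambda\in X/\Lambda}\dd(\lambda+x)\,\tr(a\,|\,V_{\lambda+x}).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The $V_\lambda$ are simple and pairwise non-isomorphic. By the density theorem, the map $1_\mu U_x1_{\mu'}\to\bigoplus_\lambda\Hom(V_\lambda[\mu'],V_\lambda[\mu])$ is onto. Both sides have dimension $\sum_\lambda\dim U^+_{\lambda-\mu}\dim U^+_{\lambda-\mu'}$, so it is bijective. This gives (1), and identifies the finitely supported part of $U_x$ with $\bigoplus_\lambda\End(V_\lambda)$.

The symmetric function $t_x$ is therefore a combination of the traces of the $V_\lambda$. The element $F_\tp1_\lambda E_\tp$ acts only on $V_\lambda$, with trace $\dd(\lambda)^{-1}$. Hence $t_x=\sum_\lambda\dd(\lambda)\tr(\,\cdot\,|\,V_\lambda)$. Since $\tau(a)(\mu)=t_x(1_{\mu-\kappa}a)$, we get (2).

For $\nu\in\Lambda$, the module $V_{\lambda+\nu}$ is $V_\lambda$ with its weights shifted by $\nu$. So in case (3) each summand in (2) is $\Lambda$-periodic in $\mu$. Sum over $\mu$ modulo $\Lambda$ and substitute $\lambda=\mu-\beta$.
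\end{proof}

\subsection{Center}
Let $\cO$ be the algebra of functions which are holomorphic on $X+\Omega$ for some ball $\Omega$ around $0$, and let $\UU=U^-\otimes\cO\otimes U^+$. An element of $\UU$ specializes to $U_x$ for all small $x$. Let $\cA$ be the algebra of those $f\in\cO$ for which some $\hat z(f)\in\UU$ acts on $V_\lambda$ by $f(\lambda)$ for all $\lambda$ near $X$. By Lemma \ref{l:generic} and \eqref{e:coeff}, the element $\hat z(f)$ is unique, central and of degree zero, and
\begin{equation}\label{e:zhat}
\hat z(f)_{IJ}(\mu)=\sum_\beta\psi^\beta_{IJ}(\mu)\,\dd(\mu-\beta)\,f(\mu-\beta),
\end{equation}
where $\psi^\beta_{IJ}(\mu)=\tr(\check F^I\check E^J\,|\,V_{\mu-\beta}[\mu-\kappa])$ is a Laurent polynomial in the $q^{(\mu,\alpha_i)}$. Conversely, by the same lemma, $f\in\cO$ lies in $\cA$ if the right sides of \eqref{e:zhat} have no poles.

Let $z(f)\in U_0$ be the specialization of $\hat z(f)$ at $x=0$. Then $z$ is an algebra homomorphism. Fix $y\in\hs$ with $\Pi(y)\ne0$. Along the direction $y$, the poles of $\dd$ at points of $X$ have order at most $N$. So for $\mu\in X$,
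\begin{equation}\label{e:z}
z(f)_{IJ}(\mu)=\frac1{N!}\,\frac{d^N}{d\varepsilon^N}\Big|_{\varepsilon=0}\ \sum_\beta\varepsilon^N\,\psi^\beta_{IJ}(\mu+\varepsilon y)\,(\dd f)(\mu-\beta+\varepsilon y).
\end{equation}
In particular $z(f)$ depends only on the derivatives of $f$ of order at most $N$ at the points of $X$.

\section{Logarithmic invariants of links}
\subsection{Universal invariant}
Links and tangles are framed and oriented, with ordered components. Let $L=L_0\cup\dots\cup L_n$ be the closure of a string link $T$. Let $B$ be its linking matrix, with the framings on the diagonal. On a tensor product of $n+1$ weight modules, $T$ acts by a universal operator
\begin{equation}\label{e:J}
J_T=q^B\,J_T',\qquad J_T'\in\Uh^{\otimes(n+1)},\qquad q^B(\mu_0,\dots,\mu_n)=q^{\sum_{i,j}B_{ij}(\mu_i,\mu_j)} .
\end{equation}
Indeed, moving the factors $q^{\pm H\otimes H}$ of the crossings to the ends of the strands produces only scalars and elements $K_\beta$. By \eqref{e:lattice}, for $\mu_j\in X$ and $\nu\in\Lambda$,
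\begin{equation}\label{e:shift}
\frac{q^B(\mu_0+x_0,\dots,\mu_i+\nu+x_i,\dots,\mu_n+x_n)}{q^B(\mu_0+x_0,\dots,\mu_n+x_n)}=q^{2(\nu,\sum_jB_{ij}x_j)} .
\end{equation}
In particular $J_T$ defines an element of $\Ub^{\otimes(n+1)}$. For $c_1,\dots,c_n\in Z$ of degree zero, put
$$
z_L(c_1,\dots,c_n)=\bigl(\id\otimes\, t(gc_1\,\cdot)\otimes\dots\otimes t(gc_n\,\cdot)\bigr)(J_T).
$$
This is a central element and an invariant of $L$. This is the standard property of universal invariants \cite{O}, \cite[Section 4]{BBG}, applied in the ribbon Hopf algebra obtained by shrinking $\Lambda$ until $q^{(\Lambda,X)}=1$. For a knot $K$ we get the element $z_K$.

For a weight module $M$ with weights in $X$, define $c_M\in Z$ by $t(c_M\,\cdot)=\tr(\,\cdot\,|\,M)$. The color $c_M$ amounts to coloring a component by $M$. The color $c_{\CC}$ of the trivial module deletes the component.

\subsection{Colored Alexander invariant}
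Color $L_i$ by $V_{\lambda_i}$, and apply $\tr(g\,\cdot\,|\,V_{\lambda_i})$ to the $i$-th factor of $J_T$ for $1\le i\le n$. The result is an endomorphism of $V_{\lambda_0}$, hence a scalar $O_L(\lambda_0,\dots,\lambda_n)$. This entire function is the \emph{colored Alexander invariant}. For $sl_2$ and a knot it is the function $O^p_\lambda(T_K)$ of \cite{MN}.

For a knot, $J_T$ lies in $\UU$. Hence
\begin{equation}\label{e:knot}
O_K\in\cA,\qquad z_K=z(O_K).
\end{equation}
The unknot with framing $k$ gives $\vartheta^k\in\cA$.

\section{Tautological colors and full twists}
\subsection{Tautological colors}
\begin{lemma}\label{l:residue}
Let $f\in\cO$. Suppose that, for every root $\alpha$, we have $f(\lambda+x)=f(\lambda'+x)$ whenever $x\in\alpha^\perp$ and $\lambda,\lambda'\in X$ differ by an element of $\CC\alpha$. Then $f\in\cA$.
\end{lemma}
\begin{proof}
At $\mu+x$, the right side of \eqref{e:zhat} is a finite sum
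$$
\Pi(x)^{-1}\sum_{\lambda}r_\lambda(x)f(\lambda+x),
$$
where the $r_\lambda$ are holomorphic and do not depend on $f$. We must show that the sum over $\lambda$ vanishes on each hyperplane $\alpha^\perp$.

It does vanish when $f$ is replaced by $\vartheta^k$, for every $k\ge0$. Group the indices $\lambda$ according to the restriction of $\vartheta(\lambda+x)$ to $x\in\alpha^\perp$. By the Vandermonde determinant, the sum of the $r_\lambda$ over each group vanishes on $\alpha^\perp$. If $\lambda$ and $\lambda'$ lie in one group, logarithmic differentiation of $\vartheta$ shows that $\lambda-\lambda'$ is orthogonal to $\alpha^\perp$. So $f(\lambda+x)=f(\lambda'+x)$ on $\alpha^\perp$, and each group contributes zero.
\end{proof}

A \emph{slope} is a germ at $0$ of a holomorphic map $\xi:\hs\to\hs$ which sends every root hyperplane into itself. Then $\xi(0)=0$. Every root is an eigenvector of the transposed linear part of $\xi$, so this linear part is a scalar $\xi'(0)$. For a slope $\xi$, put
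$$
\cA_\xi=\bigl\{f\in\cA:\ f(\lambda+\nu+x)=q^{2(\nu,\xi(x))}f(\lambda+x)\text{ for }\lambda\in X,\ \nu\in\Lambda\bigr\}.
$$
For example $\vartheta\in\cA_{\id}$. By Lemma \ref{l:residue}, $\cA_\xi$ contains the function
$$
\theta_\xi(\lambda+x)=q^{2(\lambda,\xi(x))}.
$$
For $f\in\cA_\xi$, formula \eqref{e:zhat} shows that translating the coefficients of $\hat z(f)$ by $\nu\in\Lambda$ multiplies them by $q^{2(\nu,\xi(x))}$. As $\xi(0)=0$, it follows that $z(f)\in Z$. Since $\cA_\xi\cA_\eta\subset\cA_{\xi+\eta}$, the space
$$
\Zt=\sum_\xi z(\cA_\xi)
$$
is a subalgebra of $Z$. We call its elements \emph{tautological}.

For $u\in\CC$ write $\theta_u=\theta_{u\id}$. By \eqref{e:z}, the element $z(\theta_u)\in Z$ is a polynomial in $u$, and $z(\theta_0)=1$.

\subsection{Full twists}
On $X$ the function $\vartheta$ takes finitely many values, all roots of unity. Choose $r>\max_i|B_{0i}|$ with $\vartheta^r=1$ on $X$. Let $L^{(j)}$ be the closure of $T$ followed by $jr$ full twists of the band formed by all $n+1$ framed strands. Its linking matrix is obtained by adding $jr$ to every entry of $B$. So its linking graph is connected for $j\ge1$.

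\begin{proposition}\label{p:twist}
For all colors,
$$
z_L=\sum_{j=1}^{N+1}(-1)^{j-1}\binom{N+1}{j}\,z_{L^{(j)}} .
$$
\end{proposition}
\begin{proof}
The function $(1-\vartheta^r)^{N+1}$ vanishes to order $N+1$ on $X$. Hence $(1-z(\vartheta)^r)^{N+1}=0$ by \eqref{e:z}. The universal invariant of the full twist is the iterated coproduct of $z(\vartheta)$, so it satisfies the same equation. Multiply this equation by $J_T$ and close the strands.
\end{proof}

\section{Relation to the colored Alexander invariant}
\subsection{Relation}
The basic formula is the following.

\begin{theorem}\label{t:main}
Let $\xi_1,\dots,\xi_n$ be slopes and $f_i\in\cA_{\xi_i}$. Put $x_0=x$. Suppose that $x_1(x),\dots,x_n(x)$ are slopes with nonzero linear parts such that
\begin{equation}\label{e:flat}
\sum_{j=0}^nB_{ij}\,x_j+\xi_i(x_i)=0\qquad(1\le i\le n).
\end{equation}
For $\lambda\in X$ and regular $x$, put
$$
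f_L(\lambda+x)=\sum_{\lambda_1,\dots,\lambda_n\in X/\Lambda}O_L(\lambda+x,\lambda_1+x_1,\dots,\lambda_n+x_n)\prod_{i=1}^n(\dd f_i)(\lambda_i+x_i).
$$
Then the summands do not depend on the representatives $\lambda_i$, the function $f_L$ extends to an element of $\cA_\eta$ with $\eta=\sum_jB_{0j}x_j$, and
$$
z_L\bigl(z(f_1),\dots,z(f_n)\bigr)=z(f_L).
$$
\end{theorem}

For $n=0$ this is \eqref{e:knot}, and we can determine the order of the derivatives.

\begin{theorem}\label{t:knots}
For every framed knot $K$, the coefficients of $z_K$ are given by \eqref{e:z} with $f=O_K$. Suppose that some $\lambda\in X$ satisfies
$$
2(\lambda+\rho,\alpha)/(\alpha,\alpha)\not\equiv0\pmod{p_\alpha}\qquad\text{for all }\alpha\in\Phi^+.
$$
Then no linear function of the derivatives of $O_K$ of order less than $N$ at points of $X$ equals $z_K$ for all framed knots $K$.
\end{theorem}

The hypothesis holds with $\lambda=0$ if every $p_\alpha$ is at least the Coxeter number.

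We call $\Ub$ \emph{factorizable} if $R_{21}R\in\Ub\otimes\Ub$ is a nondegenerate tensor. This holds for $\resq$ \cite{FGST} and for the usual small quantum groups \cite{Ly}.

\begin{theorem}\label{t:links}
Let $c_1,\dots,c_n\in\Zt$.
\begin{enumerate}
\item Suppose that the graph of $B$ is connected. Then for every link $L$ with linking matrix $B$,
$$
z_L(c_1,\dots,c_n)=\mathcal D(O_L)\in\Zt .
$$
Here $\mathcal D$ is a finite combination, with coefficients in $\Ub$, of partial derivatives of order at most $(n+1)N$ at points of $X^{n+1}$. It depends only on $B$ and the $c_i$.
\item For an arbitrary link, $z_L(c_1,\dots,c_n)$ lies in $\Zt$ and is a combination of such derivatives of $O_{L^{(1)}},\dots,O_{L^{(N+1)}}$.
\item Suppose that $\Ub$ is factorizable. Then $c_M\in\Zt$ for every weight module $M$ with weights in $X$. If the graph of $B$ is disconnected, there is a link with linking matrix $B$ such that $O_L=0$ and $z_L(c_\CC,\dots,c_\CC)\ne0$.
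\end{enumerate}
\end{theorem}

The color $1$ is tautological. So (1) and (2) apply to the logarithmic Hennings invariants of knots in three-manifolds \cite{M3}, \cite{BBG}, which are normalizations of $z_L(1,\dots,1)$. In the factorizable case a single auxiliary link suffices in (2): add to $L$ a component which links all the others, and color it by $c_\CC$.

Before the proofs, we solve equation \eqref{e:flat}.

\subsection{The linking equation}
\begin{lemma}\label{l:solve}
Suppose that the graph of $B$ is connected. For $u$ in a nonempty Zariski open set $\mathcal G\subset\CC^n$, the system
\begin{equation}\label{e:linear}
B_{i0}+\sum_{j=1}^nB_{ij}k_j+u_ik_i=0\qquad(1\le i\le n)
\end{equation}
has a unique solution, and all $k_i$ are nonzero. If $u=(\xi_1'(0),\dots,\xi_n'(0))$ lies in $\mathcal G$, then \eqref{e:flat} is solved by slopes $x_i$ with linear parts $k_i$.
\end{lemma}
\begin{proof}
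For large $|u_1|,\dots,|u_n|$ the system is invertible, and the geometric series gives
$$
k_i=\sum\ \prod_{a=1}^{b}\frac{-B_{i_{a-1}i_a}}{u_{i_a}} .
$$
The sum is over all sequences $0=i_0,i_1,\dots,i_b=i$ with $i_1,\dots,i_b\ge1$. Take a shortest path from $0$ to $i$ in the graph. In any walk of the same length from $0$ to $i$, the $a$-th vertex has distance $a$ from $0$. Such a walk is therefore determined by its set of vertices. So the monomial of the chosen path has a nonzero coefficient, and the rational function $k_i(u)$ is not zero. This proves the first assertion.

For $u\in\mathcal G$, the implicit function theorem gives a unique holomorphic solution of \eqref{e:flat} with $x_i(0)=0$, and $x_i=k_ix+O(x^2)$. The theorem also applies with $\hs$ replaced by $\alpha^\perp$. By uniqueness, $x_i$ maps $\alpha^\perp$ into itself.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
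Since $x_i$ is a slope, $(x_i,\alpha)=(x,\alpha)\,(x_i'(0)+O(x))$. So $x_i$ is regular whenever $x$ is. Consider
$$
a=\bigl(1\otimes g\hat z(f_1)\otimes\dots\otimes g\hat z(f_n)\bigr)\,J_T ,
$$
expanded in the bases $F^I$, $E^J$ in each tensor factor. Its coefficients are holomorphic functions on $(X+\Omega)^{n+1}$ for some ball $\Omega$.

Translation by $\nu\in\Lambda$ in the $i$-th variable is an algebra automorphism which fixes $\Uh^{\otimes(n+1)}$. By \eqref{e:J} and \eqref{e:shift}, for $i\ge1$ it multiplies the restriction of $a$ to $\prod_j(X+x_j)$ by
$$
q^{2(\nu,\ \sum_jB_{ij}x_j+\xi_i(x_i))}=1 .
$$
So this restriction is $\Lambda$-periodic in the variables $1,\dots,n$. For $i=0$ the multiplier is $q^{2(\nu,\eta(x))}$.

Apply $\tau$ to the factors $1,\dots,n$ of $a$, evaluate the $i$-th variable at $\mu_i+x_i(x)$, and sum over $\mu_i\in X/\Lambda$. The coefficients of the result are holomorphic functions of the remaining variable $\mu_0+x$. They define an element $\hat z\in\UU$. By the definition of $t$, its specialization at $x=0$ is $z_L(z(f_1),\dots,z(f_n))$.

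For regular $x$, apply Lemma \ref{l:generic} (3) in each of the factors $1,\dots,n$. Since $\hat z(f_i)$ acts on $V_{\lambda_i+x_i}$ by $f_i(\lambda_i+x_i)$, we find that the summands of $f_L$ are well defined and that $\hat z$ acts on $V_{\lambda+x}$ by the scalar $f_L(\lambda+x)$. The action of $\hat z$ is holomorphic in $x$. Hence $f_L$ extends to an element of $\cA$, and $\hat z=\hat z(f_L)$. The multiplier for $i=0$ shows that $f_L\in\cA_\eta$. \qed

\subsection{Proof of Theorem \ref{t:knots}}
The formula follows from \eqref{e:knot}. For the second assertion, choose $r\geq1$ with $\vartheta^r=1$ on $X$, and put $f=(\vartheta^r-1)^N$. This is a linear combination of the invariants of framed unknots, and its derivatives of order less than $N$ vanish on $X$. It suffices to show that $z(f)\ne0$.

For $\lambda\in X$, put $\dd_0(\lambda)=\lim_{\varepsilon\to0}\varepsilon^N\dd(\lambda+\varepsilon y)$. By \eqref{e:d} and the hypothesis, $\dd_0$ is a nonzero function on $X/\Lambda$. Up to a nonzero constant, the coefficient of $\varepsilon^N$ in $f(\lambda+\varepsilon y)$ is $(2\lambda-\kappa,y)^N$. Let $S_\alpha$ be the shift $(S_\alpha h)(\lambda)=h(\lambda-\alpha)$. Lemma \ref{l:generic} (2) and \eqref{e:char} show that $\tau(z(f))$ is a nonzero multiple of the function
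$$
\prod_{\alpha\in\Phi^+}\bigl(1+S_\alpha+\dots+S_\alpha^{p_\alpha-1}\bigr)\,\bigl[\dd_0(\lambda)\,(2\lambda-\kappa,y)^N\bigr].
$$

Expand $\dd_0$ in characters $\chi$ of $X/\Lambda$. Consider functions $\chi(\lambda)\,h((\lambda,y))$ with $h$ a polynomial in one variable. On them, $S_\alpha$ acts by applying $\chi(-\alpha)e^{-(\alpha,y)\partial}$ to $h$. The roots of $1+w+\dots+w^{p_\alpha-1}$ are simple, and $(\alpha,y)\ne0$. So each of the $N$ factors is a power series in $\partial$ of order at most one. Their product does not annihilate a polynomial of degree $N$. Terms with different $\chi$ are linearly independent, so $\tau(z(f))\ne0$. \qed

\subsection{Proof of Theorem \ref{t:links}}
(1) By multilinearity we may assume that $c_i=z(f_i)$ with $f_i\in\cA_{\xi_i}$. Suppose first that $(\xi_i'(0))_i\in\mathcal G$. Then $z_L(c_1,\dots,c_n)=z(f_L)\in\Zt$ by Lemma \ref{l:solve} and Theorem \ref{t:main}.

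Substitute the definition of $f_L$ into \eqref{e:zhat}, with $x=\varepsilon y$. Each coefficient of $z(f_L)$ becomes the constant term in $\varepsilon$ of a finite sum of products. In each product, one factor is the value of $O_L$ along a holomorphic curve through a point of $X^{n+1}$. The other factor has a pole of order at most $(n+1)N$. The curves and the other factors depend only on $B$ and the $f_i$. This gives $\mathcal D$.

In general, replace $f_i$ by $f_i\theta_{u_i}\in\cA_{\xi_i+u_i\id}$. The previous case applies for all $u$ in a Zariski dense set. The tensor $\bigotimes_ic_i\,z(\theta_{u_i})$ is a polynomial in $u$. So its value $\bigotimes_ic_i$ at $u=0$ is a finite linear combination of its values on that set. This proves (1).

(2) Combine (1) with Proposition \ref{p:twist}.

(3) Put $\mathcal S(c)=(\id\otimes\, t(gc\,\cdot))(R_{21}R)$. This map is injective on $Z$ by factorizability. It is the invariant of the Hopf link, so $\mathcal S(\Zt)\subset\Zt$ by (1), and hence $\mathcal S(\Zt)=\Zt$. Now $\mathcal S(c_M)$ is the specialization of $(\id\otimes\tr(g\,\cdot\,|\,M))(R_{21}R)\in\UU$. Evaluation on $v_\lambda$ shows that this element acts on $V_\lambda$ by
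\begin{equation}\label{e:chi}
\chi_M(\lambda)=\sum_\mu\dim M[\mu]\ q^{(2\lambda-\kappa,\mu)} .
\end{equation}
This function lies in $\cA_0$. So $\mathcal S(c_M)\in\Zt$, and therefore $c_M\in\Zt$.

If the graph of $B$ is disconnected, realize $B$ by a split link $L$ with $L_0$ unknotted. A split part which does not contain $L_0$ contributes to $O_L$ a multiple of $\tr(g\,|\,V_\lambda)=0$. So $O_L=0$. But $z_L(c_\CC,\dots,c_\CC)=z(\vartheta)^{B_{00}}$ is invertible. \qed

\section{Type $A$}
\subsection{All logarithmic invariants for $sl_2$}
Let $\Ub=\resq$ and $[a]=\{a\}/\{1\}$. We identify $X$ with $\ZZ$, so that $(\lambda,\mu)=\lambda\mu/2$ and $\theta_u(\lambda+x)=q^{u\lambda x}$. With $E_\tp=E^{p-1}$ and $F_\tp=F^{p-1}$ we have $\dd(\lambda)^{-1}=\prod_{j=1}^{p-1}[j][\lambda+1-j]$. The Casimir element $C=FE+(qK+q^{-1}K^{-1})/\{1\}^2$ acts on $V_\lambda$ by $C(\lambda)=(q^{\lambda+1}+q^{-\lambda-1})/\{1\}^2$.

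We recall the structure of $Z$ from \cite{FGST}. The polynomials in $C$ are spanned by idempotents $e_s$ $(0\le s\le p)$, belonging to the eigenvalues $C(s-1)$, and by elements $w_s=(C-C(s-1))e_s$ $(1\le s\le p-1)$ of square zero. Let $w_s^+$ be the part of $w_s$ in the weights $s-1,s-3,\dots,1-s$ modulo $2p$, and let $w_s^-=w_s-w_s^+$. They are nonzero in the weights $s-1$ and $-s-1$ respectively. The $e_s$ and $w_s^\pm$ form a basis of $Z$. Put
$$
\gamma_s=\frac{p\sin^2(\pi/p)}{\pi\sin(\pi s/p)},\qquad
\varphi_s=\frac{\{1\}}{[s]}\bigl(s\,w_s^--(p-s)\,w_s^+\bigr),\qquad\varphi=\sum_{s=1}^{p-1}\varphi_s .
$$

\begin{theorem}\label{t:sl2}
We have $\Zt=Z$.
\begin{enumerate}
\item Suppose that the graph of $B$ is connected. Let $u\in\mathcal G$, let $k$ solve \eqref{e:linear}, and let $h_1,\dots,h_n$ be polynomials. Put
\begin{multline*}
f(\lambda+x)=\sum_{\lambda_1,\dots,\lambda_n=0}^{2p-1}O_L(\lambda+x,\lambda_1+k_1x,\dots,\lambda_n+k_nx)\\
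\times\prod_{i=1}^nq^{u_ik_i\lambda_ix}\,\dd(\lambda_i+k_ix)\,h_i\bigl(C(\lambda_i+k_ix)\bigr).
\end{multline*}
Then the invariant $z_L$ with the colors $h_i(C)(1+u_i\varphi)$ equals $\sum a_se_s+\sum(b_s^+w_s^++b_s^-w_s^-)$, where
\begin{equation}\label{e:ab}
\begin{aligned}
a_s&=f(s-1),\\
b_s^+&=\gamma_s\bigl(f'(s-1)-f'(2p-s-1)\bigr),\\
b_s^-&=\gamma_s\bigl(f'(s-1)-f'(-s-1)\bigr).
\end{aligned}
\end{equation}
These numbers have degree at most one in each $u_i$. As the $h_i$ vary, their coefficients as polynomials in $u$ give all $(3p-1)^{n+1}$ logarithmic invariants of $L$.
\item If the graph of $B$ is disconnected, there are two links with linking matrix $B$ which have the same $O_L$ and different $z_L$.
\end{enumerate}
\end{theorem}

For $n=0$, formula \eqref{e:ab} is the theorem of \cite{MN}.

\begin{proof}
We first check that \eqref{e:ab} gives the coordinates of $z(f)$ for any $f\in\cA_\xi$. Let $\mu\in\ZZ$ and $x\ne0$. The weight $\mu+x$ occurs in $V_{\lambda+x}$ exactly for $\lambda=\mu,\mu+2,\dots,\mu+2p-2$. By Lemma \ref{l:generic} (1), we have $\hat z(f)1_{\mu+x}=\mathsf p_x(C)1_{\mu+x}$. Here $\mathsf p_x$ is the Lagrange polynomial with the values $f(\lambda+x)$ at the $p$ distinct nodes $C(\lambda+x)$.

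As $x\to0$, nodes merge only in pairs $\lambda>\lambda'$ with $\lambda+\lambda'+2\equiv0\pmod{2p}$. For such a pair, $V_\lambda$ contains a highest weight vector of weight $\lambda'$, so $f(\lambda)=f(\lambda')$. Also $C'(\lambda')=-C'(\lambda)\ne0$. Hence $\mathsf p_x$ converges to a polynomial $\mathsf p_0$ with
$$
\mathsf p_0(C(\lambda))=f(\lambda),\qquad \mathsf p_0'(C(\lambda))=\frac{f'(\lambda)-f'(\lambda')}{2C'(\lambda)},
$$
where the first equality holds at unpaired nodes too. We have $2C'(s-1)=1/\gamma_s$. For $\mu=s-1$, the partner of $s-1$ is $2p-s-1$, which gives $a_s$ and $b_s^+$. For $\mu=-s-1$, the partner is $-s-1$, which gives $b_s^-$.

Applying \eqref{e:ab} to $\theta_u$, we get $z(\theta_u)=1+u\varphi$. Polynomials in $C$ lie in $z(\cA_0)$. So $\Zt$ contains the elements $e_s$, $w_s$ and $\varphi_s=e_s\varphi$, which form a basis of $Z$.

The formula in (1) is now Theorem \ref{t:main} with $f_i=h_i(C)\theta_{u_i}$ and $x_i=k_ix$. We have $e_s(1+u\varphi)=e_s+u\varphi_s$, where $\varphi_0=\varphi_p=0$, and $w_s(1+u\varphi)=w_s$. Thus, to color the components in a set $I$ by elements $\varphi_{s_i}$, we take $h_i(C)=e_{s_i}$ for $i\in I$ and extract the coefficient of $\prod_{i\in I}u_i$.

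For (2), take the split link $L$ from the proof of Theorem \ref{t:links} (3). Let $L'$ be obtained by tying a figure-eight knot $4_1$ of framing zero into $L_0$. Then $O_L=O_{L'}=0$. With the colors $c_\CC$ we have $z_{L'}=z_{4_1}z_L$, and $z_L$ is invertible. The coordinate $a_p$ of $z_{4_1}$ is the Kashaev invariant \cite{MM}, namely $\sum_{k=0}^{p-1}\prod_{j=1}^k|1-q^{2j}|^2>1$. So $z_{L'}\ne z_L$.
\end{proof}

\subsection{Tautological colors for $sl_m$}
\begin{theorem}\label{t:typeA}
Let $\mathfrak g=sl_m$, let $\ell>m$ be odd and prime to $m$, and let $(X,\Lambda)=(Q,\ell Q)$. Then
$$
\dim\Zt\ \ge\ \frac1{(m+1)\ell}\binom{(m+1)\ell}{m}.
$$
\end{theorem}

As a lower bound for $\dim Z$, this number is due to \cite{BBSV}. For primes $\ell>m+1$, it is conjectured in \cite[Conjecture 3.14]{LQ} to equal $\dim Z$, and this is verified there for $m\le4$. Whenever that equality holds, $\Zt=Z$ and Theorem \ref{t:links} covers all colors.

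We use two theorems of Haiman \cite{Ha} on the space $DH$ of diagonal harmonics in two vector variables $x,\mu\in\hs\subset\CC^m$. First, $DH$ is generated from $\Pi(x)$ by the operators $\partial_i=\partial/\partial x_i$ and $\sum_i\mu_i\partial_i^k$ $(k\ge1)$. Second, a permutation $w$ with $c(w)$ cycles has trace $\operatorname{sgn}(w)(m+1)^{c(w)-1}$ on $DH$. In this subsection $x_i$ denotes a coordinate of $x$.

\begin{proof}
Put $\sigma=\kappa/2=(\ell-1)\rho\in Q$ and $D(\lambda)=\prod_{\alpha\in\Phi^+}\{(\lambda,\alpha)\}$. By \eqref{e:d}, for $\mu\in Q$ the value $\dd(\sigma+\mu+x)$ is $D(\mu+x)$ times a function of $x$ alone. Let $\cA^W$ consist of the $f\in\cA$ for which $f(\sigma+\cdot)$ is $W$-invariant. To such an $f$ attach the anti-invariant function $G=D\cdot f(\sigma+\cdot)$, with Taylor series $G_\mu(x)=G(\mu+x)$ at $\mu\in Q$.

\emph{Step 1. If $z(f)=0$, then $G_\mu(\partial)\Pi=0$ for all $\mu\in Q$.}
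Let $\mathcal N$ be the space of functions $G$ attached to those $f\in\cA^W$ with $z(f)=0$. The Weyl modules $M$ with weights in $Q$ are weight modules, and their characters span $\CC[Q]^W$. They give two operations on $\mathcal N$.

(a) We may multiply by linear combinations of the functions $\chi_M(\sigma+\cdot)$ of \eqref{e:chi}. These are the $W$-invariant regular functions on the torus $\Hom(Q,\CC^\times)$, into which $Q/\ell Q$ embeds by $\mu\mapsto q^{2(\mu,\cdot)}$. So we can prescribe their $N$-jets at representatives of the $W$-orbits in $Q/\ell Q$, subject only to invariance under the stabilizers.

(b) We may replace $G$ by $\sum_{w\in W}G(\cdot+w\nu)$, for $\nu\in Q$. To see this, consider $(\id\otimes\tr(g\,\cdot\,|\,M))\Delta(\hat z(f))\in\UU$, which vanishes at $x=0$. For regular $x$ and $\lambda\in Q+x$, the module $V_\lambda\otimes M$ is the direct sum of the $V_{\lambda+\nu}$ with multiplicities $\dim M[\nu]$. There is a modified trace, compatible with partial quantum traces, whose value on $\id_{V_\lambda}$ is $\dd(\lambda)$ \cite{GP1}, \cite{GP2}. So our element acts on $V_\lambda$ by $\dd(\lambda)^{-1}\sum_\nu\dim M[\nu]\,(\dd f)(\lambda+\nu)$. The attached function is $\sum_\nu\dim M[\nu]\,G(\cdot+\nu)$, and (b) follows.

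For $G\in\mathcal N$ we have $f(\sigma)=0$. So $G$ vanishes to order $N+1$ at $0$, and $(\Pi(\partial)G)(0)=0$. The function $\Pi(\partial)G$ is $W$-invariant, so (b) gives $(\Pi(\partial)G)(\mu)=0$ for all $\mu\in Q$. Equivalently, $G_\mu(\partial)\Pi$ has no constant term. If $\mu$ lies in an open alcove of $W\ltimes\ell Q$, then (a) lets us multiply the $N$-jet of $G_\mu$ by any polynomial. Hence $G_\mu(\partial)\Pi=0$ in this case.

For general $\mu$, use (a) to kill the $N$-jets of $G$ outside $W\mu+\ell Q$ without changing the one at $\mu$. Choose $\mu'\in Q$ in an open alcove whose closure contains $\mu$. This is possible because $\sigma$ lies in an open alcove and $W\ltimes\ell Q$ permutes the alcoves transitively. Then $\mu$ is the unique point of $W\mu+\ell Q$ nearest to $\mu'$. So it is the only point of this orbit in $\mu'+W(\mu-\mu')$. Operation (b) with $\nu=\mu-\mu'$ therefore gives a function whose $N$-jet at $\mu'$ is a nonzero multiple of that of $G$ at $\mu$. This proves Step 1.

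\emph{Step 2. Counting.}
Let $\xi_k(x)$ be the projection of $(x_1^k,\dots,x_m^k)$ to $\hs$. It is a slope. Put
$$
\mathcal E_k(\sigma+\mu+x)=(\mu,\xi_k(x))=\sum_i\mu_ix_i^k .
$$
Then $\mathcal E_k\in\cA^W$ and $q^{2u\mathcal E_k}\in\cA_{u\xi_k}$, by Lemma \ref{l:residue}. Differentiating \eqref{e:z} in $u$ shows that $z(\mathcal E_k)\in\Zt$. So the algebra $\mathcal R\subset\cA^W$ generated by the $\mathcal E_k$ and the $\chi_M$ satisfies $z(\mathcal R)\subset\Zt$.

Let $\mu^1,\dots,\mu^b$ represent the $W$-orbits in $Q/\ell Q$. Their stabilizers $W_a$ are Young subgroups. For $f\in\mathcal R$ and $\mu\in\mu^a+\ell Q$, the expression $G_\mu(\partial)\Pi$ is a polynomial $P_a(f)$ in $x$ and $\mu$. By Step 1, it depends only on $z(f)$.

The function $D(\mu^a+x)$ is the product of the positive roots of $W_a$ and a $W_a$-invariant unit. By (a), its products with combinations of the $\chi_M$ realize all $W_a$-anti-invariant $N$-jets $h$, independently for each $a$. Multiplying $f$ by $\mathcal E_k$ applies $\sum_i\mu_i\partial_i^k$ to $P_a(f)$. By Haiman's first theorem and averaging over $W_a$, these operators generate $DH^{W_a}$ from the polynomials $h(\partial)\Pi$. Hence $f\mapsto(P_a(f))_a$ maps $\mathcal R$ onto
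$$
\bigoplus_aDH^{W_a}\cong\bigl(\CC[Q/\ell Q]\otimes DH\bigr)^W .
$$
A permutation $w$ has $\ell^{c(w)-1}$ fixed points on $Q/\ell Q$. Therefore
$$
\dim\Zt\ge\frac1{m!}\sum_{w\in W}\operatorname{sgn}(w)\bigl((m+1)\ell\bigr)^{c(w)-1}=\frac1{m!}\prod_{i=1}^{m-1}\bigl((m+1)\ell-i\bigr),
$$
which is the stated number.
\end{proof}

\begin{thebibliography}{CDGG}
\bibitem[ADO]{ADO} Y. Akutsu, T. Deguchi and T. Ohtsuki, Invariants of colored links, {\it J. Knot Theory Ramifications} {\bf 1} (1992) 161--184.
\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel, Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, {\it Ast\'erisque} {\bf 220} (1994).
\bibitem[BBGa]{BBGa} A. Beliakova, C. Blanchet and A. M. Gainutdinov, Modified trace is a symmetrised integral, {\it Selecta Math.} {\bf 27} (2021).
\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and N. Geer, Logarithmic Hennings invariants for restricted quantum $sl(2)$, arXiv:1705.03083.
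\bibitem[BBSV]{BBSV} R. Bezrukavnikov, P. Boixeda Alvarez, P. Shan and E. Vasserot, A geometric realization of the center of the small quantum group, arXiv:2205.05951.
\bibitem[CGP]{CGP} F. Costantino, N. Geer and B. Patureau-Mirand, Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories, {\it J. Topol.} {\bf 7} (2014) 1005--1053.
\bibitem[CDGG]{CDGG} T. Creutzig, T. Dimofte, N. Garner and N. Geer, A QFT for non-semisimple TQFT, arXiv:2112.01559.
\bibitem[CMR]{CMR} T. Creutzig, A. Milas and M. Rupert, Logarithmic link invariants of $\overline U_q^H(\mathfrak{sl}_2)$ and asymptotic dimensions of singlet vertex algebras, arXiv:1605.05634.
\bibitem[DGP]{DGP} M. De Renzi, N. Geer and B. Patureau-Mirand, Non-semisimple quantum invariants and TQFTs from small and unrolled quantum groups, arXiv:1812.10685.
\bibitem[FGST]{FGST} B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin, Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center, {\it Comm. Math. Phys.} {\bf 265} (2006) 47--93.
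\bibitem[GHP]{GHP} N. Geer, N. P. Ha and B. Patureau-Mirand, Modified graded Hennings invariants from unrolled quantum groups and modified integral, arXiv:2006.12050.
\bibitem[GP1]{GP1} N. Geer and B. Patureau-Mirand, Topological invariants from non-restricted quantum groups, arXiv:1009.4120.
\bibitem[GP2]{GP2} N. Geer and B. Patureau-Mirand, The trace on projective representations of quantum groups, {\it Lett. Math. Phys.} {\bf 108} (2018) 117--140.
\bibitem[Ha]{Ha} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, {\it Invent. Math.} {\bf 149} (2002) 371--407.
\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, {\it Hopf algebras and root systems} (American Mathematical Society, Providence, RI, 2020).
\bibitem[HY]{HY} I. Heckenberger and H. Yamane, Drinfel'd doubles and Shapovalov determinants, {\it Rev. Un. Mat. Argentina} {\bf 51} (2010) 107--146.
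\bibitem[LQ]{LQ} A. Lachowska and Y. Qi, The center of the small quantum group II: singular blocks, arXiv:1703.02457.
\bibitem[Lu]{Lu} G. Lusztig, Quantum groups at roots of 1, {\it Geom. Dedicata} {\bf 35} (1990) 89--113.
\bibitem[Ly]{Ly} V. Lyubashenko, Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity, {\it Comm. Math. Phys.} {\bf 172} (1995) 467--516.
\bibitem[Mo]{Mo} A. Mori, Relations between Reshetikhin--Turaev and re-normalized link invariants, arXiv:2209.03608.
\bibitem[MM]{MM} H. Murakami and J. Murakami, The colored Jones polynomials and the simplicial volume of a knot, {\it Acta Math.} {\bf 186} (2001) 85--104.
\bibitem[M1]{M1} J. Murakami, Colored Alexander invariants and cone-manifolds, {\it Osaka J. Math.} {\bf 45} (2008) 541--564.
\bibitem[M2]{M2} J. Murakami, From colored Jones invariants to logarithmic invariants, arXiv:1406.1287.
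\bibitem[M3]{M3} J. Murakami, Generalized Kashaev invariants for knots in three manifolds, arXiv:1312.0330.
\bibitem[MN]{MN} J. Murakami and K. Nagatomo, Logarithmic knot invariants arising from restricted quantum groups, arXiv:0705.3702.
\bibitem[O]{O} T. Ohtsuki, Colored ribbon Hopf algebras and universal invariants of framed links, {\it J. Knot Theory Ramifications} {\bf 2} (1993) 211--232.
\bibitem[Ru]{Ru} M. Rupert, Categories of weight modules for unrolled restricted quantum groups at roots of unity, arXiv:1910.05922.
\end{thebibliography}
\end{document}
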